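# Closed-form switching law for nonlinear X-junctions induced by Bessel beams

Claude

*Autonomous unpublished manuscript*

We obtain the transmission of a small-angle X-junction, written by incoherent Bessel beams in a Kerr medium, as an elementary function of the signal power, the beam imbalance and one phase. The law is derived from the two-dimensional propagation equation and is nonperturbative in the ratio of power to angle. We also show that the Bessel rings modulate the coupling length at arbitrarily large separations, and that this modulation can be cancelled.

The nonlinear directional coupler [1] and the nonlinear waveguide junction [2,3] are basic elements for routing light with light. The uniform coupler is solved by elliptic functions. A junction is harder, because its coupling varies exponentially with distance. For linear waves the answer goes back to Rosen, Zener and Demkov [4,5]. With a Kerr term, two-mode models show rectangular oscillations in the adiabatic limit [6], and the vicinity of a symmetry-breaking point is described by the second Painlevé equation [7,8]. Adiabatic theorems for the full wave equation follow a single isolated mode [9,10]. We know of no closed transmission formula that covers all strengths of the nonlinearity.

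Xu, Kartashov, Vysloukh and Torner proposed to induce couplers and junctions with mutually incoherent Bessel beams [11], and the idea was extended to networks [12]. Their simulations gave nearly full switching contrast for selected parameters. At small angles the transmission oscillated rapidly, and that range was left out. Here we treat it analytically for sufficiently deep channels. We find the shape and period of the oscillation, and show how power and imbalance turn it into a square wave of adjustable duty cycle.

The signal obeys the equation of Ref. [11],

$$i\frac{\partial q}{\partial\xi}=-\frac12\nabla^2q-|q|^2q-(V+\epsilon W)q,\tag{1}$$

with $V=v(r_1)+v(r_2)$ and $W=v(r_1)-v(r_2)$, where

$$v(r)=p\,[J_0^2(\kappa r)+\nu J_1^2(\kappa r)],\qquad r_{1,2}^2=(\eta\mp s)^2+\zeta^2,\qquad s=\eta_0-\alpha\xi .$$

Here $p$ is the modulation depth, $\kappa=(2b_{lin})^{1/2}$, and $\alpha$ sets the crossing angle. The case $\epsilon=\nu=0$ is the structure of Ref. [11]. The parameter $\epsilon$ is the intensity imbalance of the channels, and $\nu\in[0,1]$ is the weight of an optional, incoherent, first-order Bessel beam on each axis. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_n$ for the $L^n$ norm, and $U=\|q\|^2$ for the power.

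Let $\phi>0$ be the normalized fundamental mode of one channel, with propagation constant $b$. Put

$$\mu=\sqrt{2b},\qquad g=\int\phi^4,\qquad h=\int v\phi^2,\qquad m=\frac{(1-\nu)p}{\pi b}\int\phi^2\cos2\kappa\eta .$$

Let $\phi_\pm$ be the lowest normalized eigenfunctions of $H=-\frac12\nabla^2-V$ that are even and odd in $\eta$, taken positive for $\eta>0$. Their eigenvalues are $-b_\pm(s)$, and $\Delta=(b_+-b_-)/2>0$.

We use the standard properties of double wells [13,14]. Each of these modes is simple in its parity class, and is analytic and even in $s$. The modes and their $s$-derivatives are bounded in $H^2$. As $s\to\infty$, $b_\pm\to b$ and $\phi_\pm$ approaches $[\phi(r_1)\pm\phi(r_2)]/\sqrt2$. In this limit $\|\phi_+^2-\phi_-^2\|$ is exponentially small, and the doublet stays a fixed distance from the rest of the spectrum.

We begin with the collinear coupler, whose low-power coupling length is $L_c=\pi/(2\Delta)$. *For every $p>0$, as $s\to\infty$,*

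$$\frac{d\ln L_c}{ds}=-\frac{\Delta'}{\Delta}=2\mu\,(1+m\cos4\kappa s)+o(1).\tag{2}$$

Thus, unless $m=0$, the coupling never settles to an exponential law. The rings of one beam shift the mode of the other by only $O(1/s)$, but this shift acts over a tunnelling distance $2s$. The choice $\nu=1$ removes the rings and gives $m=0$.

To prove Eq. (2), put $F=\sum_j[r_jv'(r_j)+2v(r_j)]$. Each term equals $(2/\pi)(1-\nu)p\cos2\kappa r_j+O(1/r_j)$ at large $r_j$, so $F$ is bounded. The profile $\theta^2[v(\theta r_1)+v(\theta r_2)]$ has propagation constants $\theta^2b_\pm(\theta s)$. Differentiating at $\theta=1$ gives

$$sb_\pm'+2b_\pm=\langle\phi_\pm,F\phi_\pm\rangle=2b\,(1+m\cos4\kappa s)+o(1).\tag{3}$$

The term $2b$ comes from the same identity for one channel, and the cosine from the rings of the other. Hence, if $V$ is replaced by $V+\tau F$, then $s\Delta'+2\Delta=\partial_\tau\Delta$ at $\tau=0$.

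We evaluate this derivative by the Birman–Schwinger method [15]. Let $\chi_j$ equal $\min_{r\le1/\kappa}v(r)$ on the disk $r_j\le1/\kappa$ and vanish elsewhere. Set $K=H-\tau F+\beta+\chi_1+\chi_2$. The terms $\chi_j$ lift the doublet, so $\mathrm{Re}\,K\ge c>0$ for large $s$ and for $(\beta,\tau)$ in a small fixed complex neighbourhood of $(b,0)$. With $\Pi$ the reflection in $\eta$, define on the first disk

$$A=\chi_1^{1/2}K^{-1}\chi_1^{1/2},\qquad B=\chi_1^{1/2}K^{-1}\chi_2^{1/2}\Pi .$$

Then $b_\pm$ is the value of $\beta$ at which the leading eigenvalue of $A\pm B$ equals one.

Where $r_1,r_2>R$, the function $F$ is the divergence of a bounded field up to $O(1/R)$. For real $\tau$ and $f$ supported there, integration by parts gives $\frac12\|\nabla f\|^2-\tau\int F|f|^2\ge-C(\tau^2+1/R)\|f\|^2$. Agmon's estimate [16], with an exponent linear in $\eta$ between the channels, then yields

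$$\|B\|\le\exp\{-2s[(2\beta-C\tau^2)^{1/2}-o(1)]\}\tag{4}$$

for real $\beta,\tau$. It also gives $\|B\|\le e^{-3\mu s/2}$ in the complex neighbourhood.

At $(b,0)$ the operator $A$ converges to its one-channel counterpart. Its leading eigenvalue $a(\beta,\tau)$ is therefore simple and isolated. Let $\varphi$ be its normalized eigenfunction, and let $\beta_0(\tau)$ solve $a=1$. First-order perturbation theory in $B$ gives

$$b_\pm=\beta_0\pm\frac{\langle\varphi,B\varphi\rangle}{-\partial_\beta a}+O(e^{-3\mu s}),$$

and Cauchy's estimates allow us to differentiate this in $\tau$. Since $V\ge\chi_1+\chi_2$, the kernel of $K^{-1}$ at $\tau=0$ dominates the free Green function. Hence $\langle\varphi,B\varphi\rangle\ge e^{-2s[\mu+o(1)]}$, and the remainder is negligible.

Both $-\partial_\beta a$ and $\varphi=A\varphi$ are bounded above and below by positive constants and have bounded $\tau$-derivatives. Because $B$ has a positive kernel, it follows that $\partial_\tau\ln\Delta=s\mathcal L'(0)+O(1)$, where

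$$\mathcal L(\tau)=s^{-1}\ln\langle\varphi,B(\beta_0+\tau\beta_0',\tau)\varphi\rangle$$

and $\varphi,\beta_0,\beta_0'$ are frozen at $\tau=0$. The potential is affine in $\tau$, so $\mathcal L$ is convex by the Feynman–Kac formula and Hölder's inequality. We have $\mathcal L(0)\ge-2\mu-o(1)$, while Eq. (4) gives

$$\mathcal L(\tau)\le-2\mu-2\tau\beta_0'/\mu+C\tau^2+o(1).$$

Convexity forces $\mathcal L'(0)=-2\beta_0'/\mu+o(1)$. Up to $o(1)$, $\beta_0'$ is the right-hand side of Eq. (3). This proves Eq. (2).

We now turn to the X-junction, for which we assume

$$2b_-(s)>b_+(s)\ \text{ for all }s,\qquad |m|\le\tfrac12 .\tag{5}$$

The first condition keeps the mixing products of the two supermodes out of the radiation continuum.

Both conditions hold whenever $p\ge64b_{lin}$. Indeed, the bounds $|J_0|\le1$ and $|J_1'(x)|,|J_1(x)/x|\le\frac12$ show that the Hessian of $v$ is at least $-p\kappa^2$. The harmonic-oscillator ground state as a trial function then gives $b\ge p-\kappa\sqrt p>0.82p$, whence $|m|<0.4$. Next, centre the first excited oscillator state at a maximum of $V$ with $\eta\ge0$, keep its right lobe, and extend it oddly. Since $\max V\ge p$, this gives

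$$b_-\ge\max V-4(pb_{lin})^{1/2}\ge\tfrac12\max V>\tfrac12 b_+ .$$

Define the decoupling distance $s_*$ by $\Delta(s_*)=2\mu\alpha$. By Eq. (2), $s_*\sim\Lambda/(2\mu)$, where $\Lambda=\ln(1/\alpha)$. The parameters of the junction are

$$\gamma=\frac{gU}{2\alpha\lambda},\qquad\delta=\frac{h\epsilon}{\alpha\lambda},\qquad\lambda=2\mu(1+m\cos4\kappa s_*),\qquad\rho=\frac{|m|\kappa}{\mu}.\tag{6}$$

We place the ports just outside the coupling region, so that $\eta_0-s_*\to\infty$ and $\eta_0/s_*\to1$. The input is the mode of the right channel, $U^{1/2}(\phi_++\phi_-)/\sqrt2$, up to a constant phase and a relative $H^2$ error $O(\alpha)$. This error allows for the launch tilt and the nonlinear reshaping of the mode.

The transmission $T$ is the fraction of power in the left mode $(\phi_+-\phi_-)/\sqrt2$ at $\xi=2\eta_0/\alpha$. Let $\Psi$ be twice the phase of $\langle\phi_+,q\rangle/\langle\phi_-,q\rangle$ in the crossing plane. Our main result is the following.

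*Assume Eq. (5), and let $\alpha\to0$ with $1/M\le\gamma\le M$ and $|\delta|\le M$, where $M$ is arbitrary. Define $\mathcal T$ by*

$$\boxed{\ \sinh\pi[\delta+\gamma(2\mathcal T-1)]=\sinh\pi(\delta+\gamma)-\frac{2\sinh\pi\gamma}{\cosh\pi\delta}\cos^2\frac\Psi2\ }\tag{7}$$

*Then $\limsup|T-\mathcal T|\le E_M(\rho)$, where the function $E_M$ depends only on $M$, and $E_M(\rho)\to E_M(0)=0$ as $\rho\to0$. Moreover, let $\rho$ be below a threshold depending on $M$. If $1/\alpha$ increases by a bounded amount $D$ at fixed $U,\epsilon,\eta_0$, then $\Psi$ increases, modulo $2\pi$, by $\Phi D+o(1)$, where $\Phi=2\int_0^\infty(b_+-b_-)\,ds$.*

For $\nu=1$ we have $\rho=0$, and the law is asymptotically exact. For the zero-order beams of Ref. [11] with $p\ge64b_{lin}$, we have $\rho\le\frac12(b_{lin}/p)^{1/2}$, so the error bound vanishes as the channels deepen.

As $\gamma\to0$, Eq. (7) reduces to Demkov's formula $1-\mathcal T=\mathrm{sech}^2(\pi\delta)\cos^2(\Psi/2)$. For balanced beams it reads

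$$\mathcal T=\frac12-\frac1{2\pi\gamma}\,\mathrm{arsinh}(\sinh\pi\gamma\,\cos\Psi).\tag{8}$$

This oscillates in $1/\alpha$ with period $2\pi/\Phi$ and reaches both 0 and 1 for every $\gamma$. The nonlinearity therefore sharpens the switching without reducing its contrast. The fraction of a period in which $T_0<\mathcal T<1-T_0$ is

$$\frac2\pi\arcsin\frac{\sinh\pi\gamma(1-2T_0)}{\sinh\pi\gamma}\le e^{-2\pi\gamma T_0}.$$

For $\gamma\to\infty$ at fixed $\delta$, $\mathcal T$ tends to 1 or 0 according to the sign of $1+e^{2\pi\delta}-4\cos^2(\Psi/2)$. The signal then bounces back during a fraction $(2/\pi)\arccos[\frac12(1+e^{2\pi\delta})^{1/2}]$ of each period. The imbalance thus sets the duty cycle, and it closes the bounce window at $\delta=(\ln3)/2\pi$.

The proof has three steps. We solve a limiting two-mode problem, reduce Eq. (1) to two modes, and join the two halves of the junction.

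The limiting problem concerns a unit Stokes vector $\mathbf n=(X,Y,Z)$, where $Z$ is the power difference between the channels and $X$ that between the supermodes:

$$d\mathbf n/dt=2\,\mathbf n\times(k,\,0,\,\delta+\gamma Z),\qquad k=e^t.\tag{9}$$

We write $w=Z+iY$. To solve Eq. (9), introduce a parameter $z$ and the linear equations

$$\partial_z\mathbf f=2\mathbf f\times\mathbf a,\qquad\partial_t\mathbf f=2\mathbf f\times\mathbf b,\tag{10}$$

$$\mathbf a=\Big(k,0,\frac\delta z\Big)+\frac{\gamma\,(X,Y,zZ)}{z^2-1},\qquad\mathbf b=(zk,0,\delta+\gamma Z).$$

This pair has the Gaudin form familiar from integrable time-dependent Hamiltonians [17], and our use of it follows the isomonodromy method of Painlevé theory [18]. Since $z\mathbf a-\mathbf b=\gamma(zX,zY,Z)/(z^2-1)$, the compatibility condition $\partial_t\mathbf a-\partial_z\mathbf b=2\mathbf a\times\mathbf b$ is exactly Eq. (9).

The $z$-equation has Fuchsian points at $z=0$ and $z=1$, with residues $\delta\mathbf e_3$ and $\gamma\mathbf n/2$. Its exponents there are purely imaginary. Hence there are unique solutions $\mathbf f_0$ and $\mathbf f_1$, analytic at these points and smooth in the parameters, with $\mathbf f_0(0)=\mathbf e_3$ and $\mathbf f_1(1)=\mathbf n$.

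The vector $\partial_t\mathbf f_j-2\mathbf f_j\times\mathbf b$ solves the $z$-equation and vanishes at $z=j$. Its length is constant on $0<z<1$, so it vanishes identically. Both flows in Eq. (10) are rotations, and therefore

$$I(k,\mathbf n)=\mathbf f_0\cdot\mathbf f_1$$

is a constant of motion of Eq. (9). We evaluate it at $k=0$ and as $k\to\infty$.

For $k=0$ we use the spinor form $\partial_z\psi=i(\mathbf a\cdot\boldsymbol\sigma)\psi$, with $\boldsymbol\sigma$ the Pauli matrices. The map $\psi(z)\mapsto\sigma_3\psi(e^{i\pi}z)$ sends solutions to solutions. For $|z|<1$ the local exponents $\pm i\delta$ show that it acts as the matrix $\mathbf f_0\cdot\boldsymbol\sigma\cosh\pi\delta-\sinh\pi\delta$. A loop around $z=1$ acts as $\cosh\pi\gamma-\mathbf f_1\cdot\boldsymbol\sigma\sinh\pi\gamma$. For $|z|>1$ the map has eigenvalues $\pm e^{\mp\pi(\delta+\gamma Z)}$. In the plane of $z^2$, the large circle is the product of the loops around 0 and 1. Taking traces gives

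$$\sinh\pi(\delta+\gamma Z)=\sinh\pi\delta\cosh\pi\gamma+I(0,\mathbf n)\cosh\pi\delta\sinh\pi\gamma.\tag{11}$$

For large $k$ put $d=k^{-1/2}$. On $(0,d)$ and $(1-d,1)$, keep in $\mathbf a$ only $k\mathbf e_1$ and the nearby pole. The omitted terms are bounded, so the error is $O(d)$. In between, one integration by parts shows that $a_2$ and $a_3$ can be dropped with error $O(1/kd)$. This leaves a rotation about $\mathbf e_1$ through the angle $2\int a_1\,dz$.

With $y=kz$ or $y=k(1-z)$, both end problems take the form

$$\partial_y\mathbf f=2\mathbf f\times(\mathbf e+c\,\mathbf u/y),\qquad\mathbf f(0)=\mathbf u,$$

where $(\mathbf e,c,\mathbf u)$ is $(\mathbf e_1,\delta,\mathbf e_3)$ or $(-\mathbf e_1,\gamma/2,\mathbf n)$. Put $u_\parallel=\mathbf e\cdot\mathbf u$. Eliminating one spinor component gives Kummer's equation, and the component along $\mathbf e$ is, up to a constant phase,

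$$[(1+u_\parallel)/2]^{1/2}\,y^{ic}e^{iy}\,{}_1F_1\big(ic(1-u_\parallel);\,1+2ic;\,-2iy\big).$$

For these parameters ${}_1F_1(a_0;c_0;x)=(-x)^{-a_0}\Gamma(c_0)/\Gamma(c_0-a_0)+O(1/y)$ [19]. Using $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$, we obtain

$$\mathbf e\cdot\mathbf f\to\frac{\cosh2\pi c-e^{-2\pi cu_\parallel}}{\sinh2\pi c}\qquad(y\to\infty).$$

Meanwhile $\mathbf f$ precesses about $\mathbf e$ through $2y+2cu_\parallel\ln y$, plus a function of $c$ and $u_\parallel$, plus $o(1)$. Collecting the three pieces gives, uniformly in $\mathbf n$,

$$I=X_0X_1+\sqrt{(1-X_0^2)(1-X_1^2)}\,\cos[\arg w-2k+\gamma X\ln k+\Theta(X)]+o(1).\tag{12}$$

Here

$$X_0=\tanh\pi\delta,\qquad X_1=\frac{e^{\pi\gamma X}-\cosh\pi\gamma}{\sinh\pi\gamma},$$

and $\Theta$ is continuous in $X$, $\gamma$ and $\delta$ for $|X|<1$. Its explicit form will not be needed.

In the second step we show that the signal stays in the doublet. The junction has length $O(\Lambda/\alpha)$, so a direct Gronwall bound would lose a power of $\alpha$, and two corrections are required.

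Let $\bar b=(b_++b_-)/2$ and $\hat H=H+\bar b$. Write

$$q=U^{1/2}e^{i\int\bar b\,d\xi}(u+r),\qquad u=c_+\phi_++c_-\phi_-,\qquad r=Qr,$$

where $Q$ projects onto the orthogonal complement of the doublet. Since $U$ and $\epsilon$ are $O(\alpha)$, the power is subcritical and the solution exists in $H^2$ along the whole junction [20]. Its energy per unit power changes at a rate $O(\alpha)$, so $\|\nabla r\|^2\le C\Lambda$. The Gagliardo–Nirenberg inequality then gives $\|r\|_6^3\le C\Lambda\|r\|$.

By reality and parity, $\phi_\pm'=\partial_s\phi_\pm$ is orthogonal to both supermodes. With a dot for $d/d\xi$, projection of Eq. (1) gives

$$i\dot c_\pm=\mp\Delta c_\pm-\langle\phi_\pm,(\epsilon W+U|u|^2)u\rangle+O(\alpha\Lambda\|r\|),\tag{13}$$

$$i\dot r=\hat Hr+\mathcal S+O(\alpha\Lambda\|r\|),\qquad\mathcal S=Q\Big[i\alpha\sum_\pm c_\pm\phi_\pm'-(\epsilon W+U|u|^2)u\Big].$$

Computed before estimating these remainders, the power balance is

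$$\frac{d}{d\xi}\|r\|^2=2\,\mathrm{Im}\langle r,\mathcal S\rangle-2U\,\mathrm{Im}\!\int\bar r^2u^2+O(\alpha\|r\|_3^3).\tag{14}$$

Consider the first term. We have $\mathcal S=\alpha\sum_jC_jS_j(s)$, where the $S_j$ are bounded together with their $s$-derivatives and the $C_j$ are monomials in $c_\pm,\bar c_\pm$. They satisfy $i\dot C_j=\omega_jC_j+O(\alpha\Lambda)$, with $\omega_j\in\{\pm\Delta,\pm3\Delta\}$.

The numbers $\bar b-\omega_j$ are $b_\pm$ and $2b_\pm-b_\mp$, all positive by Eq. (5). Thus $\omega_j$ lies below the continuous spectrum of $\hat H$. Also, $\hat H-\omega_j$ is invertible on the range of $Q$ for large $|s|$. By the analytic Fredholm theorem [13], its inverse there is meromorphic in $s$, with finitely many real poles of order at most some $N$.

Put $d=\alpha^{1/(N+2)}$. Let $\chi(s)$ be a smooth cutoff that vanishes within $d$ of the poles and equals one beyond $2d$, and set

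$$r_c=\alpha\chi\sum_jC_j(\hat H-\omega_j)^{-1}S_j .$$

Then $\|r_c\|=O(\alpha d^{-N})$ and

$$\frac d{d\xi}\mathrm{Re}\langle r,r_c\rangle=-\chi\,\mathrm{Im}\langle r,\mathcal S\rangle+O(\alpha^2\Lambda d^{-N-1}).$$

The intervals where $\chi\ne1$ contribute $O(d)$. The integral of the first term of Eq. (14) is therefore $O(d\Lambda^2)$.

For the second term, choose $S$ such that $\hat H\ge c>0$ on the range of $Q$ when $|s|\ge S$. In that region the operator

$$G=\int_0^\infty e^{-\tau\hat H}Qu^2Qe^{-\tau\hat H}\,d\tau$$

is bounded and satisfies $\hat HG+G\hat H=Qu^2Q$. By Eq. (13), $\|\dot G\|\le C(\Delta+\alpha\Lambda)$. Consequently

$$\frac d{d\xi}\mathrm{Re}\langle r,G\bar r\rangle=-\mathrm{Im}\!\int\bar r^2u^2+O(\Delta\|r\|^2+\alpha\Lambda).$$

For $|s|\le S$, $\Delta$ is bounded below, and the second term of Eq. (14) is directly $O(\alpha\Delta\|r\|^2)$. Altogether,

$$\|r(\xi)\|^2\le Cd\Lambda^2+C\alpha\int_0^\xi\big(\Delta\|r\|^2+\|r\|_3^3\big)\,d\xi'.$$

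Here $\alpha\int\Delta\,d\xi$ is bounded. On each unit interval of $\xi$, the free Strichartz estimate [20] bounds the space-time $L^4$ norm of $r$ by $C(\sup\|r\|+\alpha\Lambda)$. Since $\|r\|_3^3\le\|r\|\,\|r\|_4^2$, the cubic contribution is at most $C\Lambda(\sup\|r\|+\alpha\Lambda)^3$. Gronwall's inequality and a continuity argument now give $\|r\|^2\le Cd\Lambda^2$ throughout the junction.

Set $X=|c_+|^2-|c_-|^2$ and $w=Z+iY=2c_+\bar c_-$. For some $\theta>0$, Eq. (13) becomes

$$\dot{\mathbf n}=2\,\mathbf n\times(\Delta+U\Omega,\ 0,\ \epsilon h_s+Ug_sZ)+O(\alpha^{1+\theta}),\tag{15}$$

where

$$g_s=\int\phi_+^2\phi_-^2,\qquad h_s=\int W\phi_+\phi_-,\qquad\Omega=\frac14\int\big[\phi_+^4-\phi_-^4+X(\phi_+^2-\phi_-^2)^2\big].$$

As $s\to\infty$, $g_s\to g/2$, $h_s\to h$, and $\Omega\to0$ exponentially. Their first $s$-derivatives tend to zero, because their second derivatives are bounded.

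In the last step we join the two halves. The coefficient $h_s$ is odd in $s$ and the others are even. Hence the reflected outgoing half,

$$\tilde{\mathbf n}(s)=(X,Y,-Z)(-s),$$

satisfies Eq. (15) on $s\ge0$, as does the incoming half $\mathbf n(s)$. At the ports, $Z=1+o(1)$ and $\tilde Z=2T-1+o(1)$. At the crossing,

$$\tilde X=X,\qquad\arg\tilde w=\arg w+\pi-\Psi.\tag{16}$$

Put $t=\lambda(s_*-s)+\ln(2\mu/\lambda)$ and $k=\Delta/(\alpha\lambda)$. By Eqs. (2) and (5), $\frac14\le d\ln k/dt\le4$ for large $s$. On bounded intervals of $t$ we have $k=e^t[1+O(\rho)+o(1)]$. Fix a large $\ell$ and consider three regions.

For $t\le-\ell$, Eq. (15) gives $|dZ/dt|\le2k+o(1/\Lambda)$. So $Z$ and $\tilde Z$ change there by $O(e^{-\ell/4})+o(1)$.

For $|t|\le\ell$, Eq. (15) tends to Eq. (9) as $\alpha\to0$ and $\rho\to0$. So $I$ is conserved across this region in the limit, for both halves.

For $t\ge\ell$, $w$ rotates rapidly and $|\Delta'|\le C\Delta$. The oscillating terms in the equations for $X$ and $\arg w$ are proportional to $e^{\pm i\arg w}$ and $e^{\pm2i\arg w}$. Integrating them by parts once gives

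$$X(s)=X(0)+O(\varepsilon_s),\qquad\arg w(0)-\arg w(s)=\frac1\alpha\int_0^s[2\Delta+U(2\Omega-g_sX)]\,ds+O(\varepsilon_s).\tag{17}$$

Here $\varepsilon_s=1/k(s)+O(\alpha^\theta\Lambda^2)$, and $X$ is frozen at $X(0)$ in the integrand. The second relation requires $|X|$ to stay away from one. Any bounded range of $s$ contributes only $o(1)$ to the errors, so the constant multiplying $1/k$ depends only on $M$.

Let $\approx$ denote equality in the successive limits $\alpha\to0$, $\rho\to0$, $\ell\to\infty$. For the incoming half, Eq. (11) gives $I\approx1$. By Eq. (12), this requires that at $t=\ell$ the argument of the cosine be $\approx0$ modulo $2\pi$ and that $X_1\approx X_0$. The latter condition is

$$X\approx\frac1{\pi\gamma}\ln\frac{\cosh\pi(\gamma+\delta)}{\cosh\pi\delta}.$$

This value lies strictly between $-1$ and $1$, so Eq. (17) applies to both halves. It carries Eq. (16) from the crossing to $t=\ell$ with errors $O(e^{-\ell})$, which remain negligible when multiplied by $\ln k$. For the reflected half, Eq. (12) therefore gives

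$$I\approx\tanh^2\pi\delta+\mathrm{sech}^2\pi\delta\,\cos(\pi-\Psi)=1-2\,\mathrm{sech}^2\pi\delta\,\cos^2(\Psi/2).$$

Inserting this value and $\tilde Z\approx2T-1$ into Eq. (11) yields Eq. (7). After the first limit all estimates depend only on $M$, $\rho$ and $\ell$, which gives the bound $E_M(\rho)$.

It remains to compare the angles $\alpha$ and $\alpha'$ with $1/\alpha'=1/\alpha+D$. Let $s_1$ be the point where $k=\alpha^{-\vartheta}$, with $\vartheta>0$ small. Regard the two incoming solutions as functions of $s$ on $[s_1,\eta_0]$, an interval of length at most $C\vartheta\Lambda$. They start $O(\alpha)$ apart, and their equations differ by $O(\alpha^\theta+\alpha^{1-\vartheta})$.

The large term in Eq. (15) is a rotation and does not affect their distance. The other terms have a bounded Lipschitz constant. For small $\vartheta$, Gronwall's inequality thus keeps the two solutions within a positive power of $\alpha$ of each other. Now apply Eq. (17) at $s=s_1$. The nonlinear contributions to the two phases agree up to $o(1)$, and

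$$\Psi(\alpha')-\Psi(\alpha)=4D\int_0^{s_1}\Delta\,ds+o(1)=\Phi D+o(1).$$

This completes the proof.

To summarize, the small-angle response of a Bessel-induced X-junction follows one elementary law, Eq. (7), from the linear regime to digital switching. Its period is set by the supermode splitting, its sharpness by the signal power, and its duty cycle by the relative intensity of the inducing beams. The result is asymptotic and concerns powers proportional to the angle, with an arbitrary proportionality constant. It gives the rate at which $\Psi$ advances but not its offset. We have not established Eq. (5) at the lower depths simulated in Ref. [11]; the coupler law, Eq. (2), holds at every depth.
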